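\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Complete Gauduchon metrics with prescribed volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the analogue of the Gauduchon conjecture for complete metrics on noncompact complex manifolds. Our main result solves it in every dimension $n\geq 4$: a volume form $\mu$ is the volume form of a complete Gauduchon metric if and only if some Gauduchon metric has volume form at least $\mu$. No assumption is made at infinity. This criterion fails in dimensions $2$ and $3$.

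In every dimension $n\geq 2$, we show that all volume forms are attained on Stein manifolds, on strongly pseudoconvex manifolds, and on total spaces of vector bundles of rank at least two over compact complex manifolds. Such a manifold therefore admits a complete Chern-Ricci flat Gauduchon metric exactly when its first Bott--Chern class vanishes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Complete metrics with a given volume form: two examples}
Let $X$ be a connected complex manifold of dimension $n\geq 2$. A Hermitian metric $\omega$ on $X$ is \emph{Gauduchon} if $\partial\db\,\omega^{n-1}=0$, and \emph{balanced} if $d\omega^{n-1}=0$. Its Chern-Ricci form is $\Ric(\omega)=-\ddb\log\omega^n$. All metrics and volume forms in this paper are smooth and positive.

On a compact manifold, every conformal class contains a Gauduchon metric \cite{Ga77}. Gauduchon \cite[IV.5]{Ga84} conjectured that the volume form of a Gauduchon metric on a compact manifold can be prescribed at will. This was proved by Cherrier \cite{Ch} for surfaces, by Tosatti--Weinkove \cite{TW} for astheno-K\"ahler manifolds, and by Sz\'ekelyhidi--Tosatti--Weinkove \cite{STW} in general. On a noncompact manifold one wants the solution to be complete, as in the work of Tian--Yau \cite{TY} on the K\"ahler case. Two examples show what is at stake.

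\subsubsection{Bounded domains}\label{sec:bounded}
Let $X\subset\C^n$ be a bounded domain. By Yau's Liouville theorem \cite{Yau}, it has no complete Ricci-flat K\"ahler metric. It has no complete balanced metric of finite volume either. Indeed, if $\omega$ is balanced and $\chi$ has compact support, integration by parts gives
\[
\int_X\chi^2|\partial z^1|^2\,\omega^n\leq 4\sup_X|z^1|^2\int_X|\partial\chi|^2\,\omega^n,
\]
and for a complete metric of finite volume the right-hand side tends to $0$ along a sequence $\chi\nearrow1$. Thus no complete K\"ahler or balanced metric on $X$ has the Euclidean volume form.

\subsubsection{The exterior of a ball}
Gauduchon metrics also meet obstructions, and these depend on the dimension. Write $\omega_e=\ddb|z|^2$.

\begin{proposition}\label{prop:shell}
Let $X=\{z\in\C^n\ |\ |z|>1\}$.
\begin{enumerate}
\item If $n\geq2$ and $f^{(n-1)/n}$ is not integrable on $\{1<|z|^2<2\}$, then $f\omega_e^n$ is not the volume form of any Gauduchon metric on $X$.
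\item If $n=2$, no Gauduchon metric on $X$ is complete.
\item If $n=3$, no Chern-Ricci flat Gauduchon metric on $X$ is complete.
\end{enumerate}
\end{proposition}

\subsubsection{Guiding questions}
The noncompact version of the Gauduchon conjecture has been studied under strong assumptions at infinity. The closest result that we know is due to Yin \cite[Section 5]{Yin1}. It applies to complete Gauduchon surfaces with bounded torsion and curvature which satisfy a Sobolev inequality and further conditions. Yuan \cite{Yuan} treated the Dirichlet problem on compact manifolds with boundary, assuming a subsolution. There are also explicit Chern-Ricci flat examples. Fei \cite{Fei} found balanced ones on certain canonical bundles, and Wu--Yang \cite{WY} found complete Gauduchon ones on total spaces of rank two bundles of degree zero over elliptic curves. We consider the problem in general.

\begin{question}\label{q:main}
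Let $X$ be a noncompact complex manifold.
\begin{enumerate}
\item Which volume forms on $X$ belong to complete Gauduchon metrics?
\item If the first Bott--Chern class $c_1^{BC}(X)$ vanishes, does $X$ admit a complete Gauduchon metric with $\Ric(\omega)=0$?
\end{enumerate}
\end{question}

\subsection{Statement of main results}
Our main result answers part (1) of Question \ref{q:main} in dimension at least four. It says that completeness imposes no restriction on the volume form.

\begin{theorem}\label{thm:main}
Let $X$ be a connected noncompact complex manifold of dimension $n\geq4$, and let $\mu$ be a volume form on $X$. The following are equivalent.
\begin{enumerate}
\item There is a Gauduchon metric $\omega_0$, not necessarily complete, with $\omega_0^n\geq\mu$.
\item There is a complete Gauduchon metric $\omega$ with $\omega^n=\mu$.
\end{enumerate}
Moreover, if $\inf_X\omega_0^n/\mu>1$, then $\omega$ can be chosen in the Aeppli class of $\omega_0$. That is, $\omega^{n-1}=\omega_0^{n-1}+\partial\gamma+\overline{\partial\gamma}$ for some $(n-2,n-1)$-form $\gamma$.
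\end{theorem}

By Proposition \ref{prop:shell}, condition (1) is not automatic. The same proposition, with $\omega_0=\omega_e$ and $\mu=\omega_e^n$, shows that Theorem \ref{thm:main} is false for $n=2$ and $n=3$.

\begin{corollary}\label{cor:domains}
Let $n\geq4$. Every domain in $\C^n$ admits a complete Gauduchon metric with the Euclidean volume form. Every connected noncompact open subset of a compact complex $n$-fold $Y$ with $c_1^{BC}(Y)=0$ admits a complete Chern-Ricci flat Gauduchon metric.
\end{corollary}

When $X$ has some convexity at infinity, the restrictions on $\mu$ and on $n$ both disappear.

\begin{theorem}\label{thm:convex}
Let $X$ be a connected noncompact complex manifold of dimension $n\geq2$ which belongs to one of the following classes.
\begin{enumerate}
\item $X$ has a smooth exhaustion function which is strictly plurisubharmonic outside a compact set. This includes all Stein manifolds.
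\item $X$ is the total space of a holomorphic vector bundle of rank at least two over a compact complex manifold.
\item $X$ is K\"ahler or $n=2$, and $X$ has a smooth exhaustion function which, outside a compact set, is plurisubharmonic and has no critical points.
\end{enumerate}
Then every volume form on $X$ is the volume form of a complete Gauduchon metric. Consequently, every representative of $c_1^{BC}(X)$ is the Chern-Ricci form of a complete Gauduchon metric.
\end{theorem}

Here we normalize $c_1^{BC}(X)$ so that its representatives are the forms $-\ddb\log\mu$.

\begin{corollary}\label{cor:CY}
In dimension at least two, the following manifolds admit complete Chern-Ricci flat Gauduchon metrics.
\begin{enumerate}
\item Every Stein manifold with trivial canonical bundle. Examples are pseudoconvex domains in $\C^n$ and complements of arbitrary anticanonical divisors in Fano manifolds.
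\item The total space of every vector bundle $E$ of rank at least two with $\det E\cong K_Y$ over a compact complex manifold $Y$. Examples are $\mathcal O(k)\oplus\mathcal O(-k-2)$ over $\mathbb P^1$, and $T^*Y$ when $\dim Y\geq2$.
\end{enumerate}
\end{corollary}

\subsection{Further discussions}
We do not use a priori estimates for a Monge--Amp\`ere equation. Instead we add rapidly oscillating terms $\partial\gamma+\overline{\partial\gamma}$ to $\omega_0^{n-1}$, in the manner of Nash \cite{Nash} and of Gromov's convex integration \cite{Gromov}. Three kinds of oscillation occur.

The first concentrates $\omega_0^{n-1}$ on thin layers around a closed real hypersurface. On layers of total width about $Q^{-1}$, the determinant of $\omega_0^{n-1}$ is multiplied by $Q^{n-1}$. The second wrinkles these layers, and converts the excess determinant into a factor $Q^{(n-1)/2}$ in the length needed to cross them. The resulting length is of order $Q^{(n-3)/2}$, which explains the hypothesis $n\geq4$. The third lowers the volume form to nearly $\mu$, and creates enough torsion for the remaining error to be removed by the maximum principle and a contraction argument.

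Some ingredients have appeared before. Fu--Wang--Wu \cite{FWW} observed that oscillation in one variable lowers the volume of a balanced metric on a torus within its class. We repeatedly use that the determinant of a metric written as a horizontal plus a vertical part does not depend on the horizontal lift, as in the explicit metrics of \cite{Calabi, WY}. The principal part of our final correction is the one used in \cite{FWW, TW, STW}.

\begin{remark}
Unlike \cite{Yin1}, we obtain no bounds on torsion or curvature, and our metric need not be uniformly equivalent to a given one. By Subsection \ref{sec:bounded}, neither Theorem \ref{thm:main} nor Theorem \ref{thm:convex} holds for balanced metrics.
\end{remark}

Section \ref{sec:prelim} fixes the notation and proves the basic identity for oscillations. Section \ref{sec:volume} prescribes the volume form, and Section \ref{sec:length} produces long collars. The main results are proved in Section \ref{sec:proofs}, and Proposition \ref{prop:shell} in Section \ref{sec:shell}.

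\section{Gauduchon metrics as Hermitian tensors}\label{sec:prelim}

In this section we rewrite the problem in terms of $\omega^{n-1}$. From now on $X$ is connected and noncompact, and $\mu$ is fixed. In local coordinates we write $\mu=n!\,m\prod_k\ii dz^k\wedge d\bar z^k$.

We identify a real $(n-1,n-1)$-form $\Psi$ with the Hermitian tensor $A=(A^{i\bar j})$ given by
\[
A^{i\bar j}\mu=n\ii dz^i\wedge d\bar z^j\wedge\Psi .
\]
For $(1,0)$-covectors $\alpha,\beta$, set $A(\alpha,\beta)=A^{i\bar j}\alpha_i\overline{\beta_j}$ and $A[\alpha]=A(\alpha,\alpha)$. For $(1,0)$-vectors $v,y$, set $(vy^*)^{i\bar j}=v^i\overline{y^j}$. The function
\[
\det A:=m\det(A^{i\bar j})
\]
is globally defined. For $A>0$ we write $\tr_AB=\tr(A^{-1}B)$.

If $\Psi=\omega^{n-1}$ and $\omega^n=f\mu$, then $A^{i\bar j}=fg^{i\bar j}$ and $\det A=f^{n-1}$. Conversely, these formulas recover a unique metric $\omega$ from any $A>0$. Hence $\omega^n=\mu$ if and only if $\det A=1$, and in that case $A$ is the dual metric of $\omega$.

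We call $A$ a \emph{subsolution} if it is positive definite, $\partial\db$-closed, and satisfies $\det A>1$. Any $A>0$ is the dual of a Hermitian norm $|\cdot|_A$ on $T^{1,0}X$. The \emph{$A$-length} of a path $c$ is $\int|\dot c^{1,0}|_A$, and $A$ is \emph{complete} if every divergent path has infinite $A$-length. For a real function $f$,
\begin{equation}\label{eq:length}
|df(\dot c)|\leq 2A[\partial f]^{1/2}\,|\dot c^{1,0}|_A .
\end{equation}
Smaller tensors give longer paths. In particular, if $A$ is complete and $0<\widetilde A\leq CA$ for a constant $C$, then $\widetilde A$ is complete.

Similarly, an $(n-2,n-1)$-form $\gamma$ is identified with a tensor $\gamma^{ki\bar j}=-\gamma^{ik\bar j}$ through $\gamma^{ki\bar j}\mu=n\ii dz^i\wedge d\bar z^j\wedge dz^k\wedge\gamma$. The $\partial\db$-closed form $D\gamma:=\partial\gamma+\overline{\partial\gamma}$ is then
\[
(D\gamma)^{i\bar j}=m^{-1}\partial_k(m\gamma^{ki\bar j})+\text{adjoint}.
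\]
For a real function $f$ we have $D(f\gamma)=fD\gamma+\langle\partial f,\gamma\rangle$, where $\langle\alpha,\gamma\rangle^{i\bar j}=\alpha_k\gamma^{ki\bar j}+\text{adjoint}$.

\begin{lemma}\label{lem:wave}
Let $x$ be a real function, $\alpha=\partial x$, and $\xi$ a $(1,0)$-vector field with $\alpha(\xi)=1$. For a Hermitian tensor $E$, define
\[
E_0=E-E[\alpha]\,\xi\xi^*,\qquad y^i=E_0^{i\bar j}\overline{\alpha_j},\qquad F=\tfrac12(E_0+y\xi^*),
\]
and $\Gamma(E)^{ki\bar j}=\xi^kF^{i\bar j}-\xi^iF^{k\bar j}$. Then for every smooth $\Phi:\R\to\R$ and every $N>0$,
\begin{equation}\label{eq:wave}
D\Big(\frac{\Phi(Nx)}{N}\,\Gamma(E)\Big)=\Phi'(Nx)\big(E-E[\alpha]\,\xi\xi^*\big)+\frac{\Phi(Nx)}{N}\,D\Gamma(E).
\end{equation}
Replacing $(\alpha,\xi)$ by $(N\alpha,\xi/N)$ replaces $\Gamma(E)$ by $\Gamma(E)/N$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:wave}]
We have $\alpha(y)=E_0[\alpha]=0$, so $\alpha_kF^{k\bar j}=\frac12\overline{y^j}$. Hence $\alpha_k\Gamma(E)^{ki\bar j}$ is the tensor $\frac12(E_0+y\xi^*-\xi y^*)$. Adding its adjoint gives $\langle\alpha,\Gamma(E)\rangle=E_0$, and \eqref{eq:wave} follows from the product rule. The last statement is clear from the formulas.
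\end{proof}

We also need the following standard fact; see \cite{Yin2} for more on conformal Gauduchon metrics in the noncompact case.

\begin{lemma}\label{lem:exist}
$X$ admits a Gauduchon metric.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
Take any $A>0$ and let $\Box u=A^{i\bar j}u_{i\bar j}$. Then $fA$ is $\partial\db$-closed if and only if $\Box^*f=0$, where $\Box^*$ is the formal adjoint with respect to $\mu$. Exhaust $X$ by smooth connected domains $X_j\Subset X_{j+1}$. By the maximum principle and the Fredholm alternative, the Dirichlet problems for $\Box$ and $\Box^*$ on $X_j$ are uniquely solvable.

Solve $\Box^*f_j=-\varphi_j$ with zero boundary values, where $\varphi_j\geq0$ is nonzero and supported in $X_j\setminus\overline{X_{j-1}}$. The inverse of $-\Box$ preserves nonnegativity, hence so does its adjoint. Thus $f_j\geq0$, and $f_j>0$ by the strong maximum principle. Normalize $f_j$ to be $1$ at a fixed point. By the Harnack inequality and the Schauder estimates, a subsequence converges to a positive solution of $\Box^*f=0$ on $X$.
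\end{proof}

\section{Prescribing the volume form}\label{sec:volume}

In this section we pass from a subsolution to a solution, while shortening lengths by at most a constant factor. The result holds for every $n\geq2$.

\begin{proposition}\label{prop:volume}
Let $A$ be a subsolution with $\inf_X\det A>1$. Then there are a smooth form $\gamma$ and a constant $C$ such that $\widetilde A=A+D\gamma$ satisfies
\[
0<\widetilde A\leq CA,\qquad \det\widetilde A=1 .
\]
\end{proposition}

A connected noncompact manifold carries a smooth real function $x$ without critical points \cite{Hirsch}. We fix such a function and put $\alpha=\partial x$. We also fix an integer $r$ such that the bundle $\ker\alpha\subset T^{1,0}X$ is spanned by $r$ smooth sections, and put $L=2r$. Let $B_s\subset\C^n$ be the ball of radius $s$ about the origin.

The first lemma provides a variable length scale $w$ at which all the data are almost constant.

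\begin{lemma}\label{lem:scale}
Let $A>0$, and let finitely many smooth functions $f$ and $(1,0)$-vector fields $v$ be given. Let $\varepsilon$ be a positive continuous function on $X$. Then there is a smooth function $w>0$ with the following property. Define $\sigma$ by
\[
L^{\sigma}\,w\,A[\alpha]^{1/2}=1 .
\]
Every $p\in X$ is the center of a holomorphic chart $z_p$ onto $B_4$ in which $w(p)^2A(p)$ is the identity matrix, and in which each of
\begin{equation}\label{eq:slow}
w/w(p),\quad m/m(p),\quad \sigma,\quad f,\quad w(p)^2A,\quad w(p)v,\quad L^{\sigma(p)}\alpha
\end{equation}
differs from its value at $p$ by at most $\varepsilon(p)$ in $C^3(B_4)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:scale}]
Take a locally finite family of relatively compact charts $(U_i,\zeta_i)$, each defined near $\overline{U_i}$, and compact sets $K_i\subset U_i$ which cover $X$. For each $p$ choose $i$ with $p\in K_i$. Put $z_p=w(p)^{-1}T(\zeta_i-\zeta_i(p))$, where the matrix $T$ satisfies $TA(p)T^*=I$ in the chart $\zeta_i$. Both $T$ and $T^{-1}$ are bounded in terms of $i$, and the chart $z_p$ covers $B_4$ if $w$ is small on $K_i$.

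Each $z_p$-derivative produces a factor $w(p)$. For $1\leq l\leq 3$, the derivatives of order $l$ of $w/w(p)$ are therefore at most $C_iw(p)^{l-1}\|w\|_{C^3(U_i)}$. Those of $\log A[\alpha]$, and of all terms in \eqref{eq:slow} other than $w/w(p)$ and $\sigma$, are at most $C_iw(p)^l$. So it suffices that $\|w\|_{C^3(U_i)}\leq\delta_i$ for suitable constants $\delta_i>0$. This holds for $w=\sum c_i\chi_i$, where $\{\chi_i\}$ is a partition of unity subordinate to $\{U_i\}$ and the constants $c_i>0$ are small.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $A>0$, let $\lambda:X\to(0,1)$ be smooth, and let $\varepsilon$ be a positive continuous function bounded by a small constant depending on $n$. Then there are $w$ and charts $z_p$ as in Lemma \ref{lem:scale}, and a form $\gamma_0$, such that $A+D\gamma_0=M+R$, where
\begin{equation}\label{eq:M}
\det M=\lambda^{n-1}\det A,\qquad C^{-1}\lambda A\leq M\leq CA,
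\end{equation}
and in every chart $z_p$,
\begin{equation}\label{eq:bounds}
\|w(p)^2M\|_{C^2(B_4)}+\|w(p)^2\gamma_0\|_{C^2(B_4)}\leq C,\qquad
\|w(p)^2R\|_{C^1(B_4)}\leq C\varepsilon(p).
\end{equation}
The constant $C$ depends only on $n$ and $r$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Put $\xi^i=A^{i\bar j}\overline{\alpha_j}/A[\alpha]$ and $e=A[\alpha]^{1/2}\xi$. Then $e$ is a unit normal of $\ker\alpha$ for $|\cdot|_A$, and $A=ee^*+P$ with $P$ a positive Hermitian tensor on $\ker\alpha$. We may write
\[
P=\sum_{k=1}^r\eta_k\eta_k^*,\qquad \alpha(\eta_k)=0,\quad |\eta_k|_A\leq1 .
\]
Indeed, if $s_1,\dots,s_r$ span $\ker\alpha$ and $G=\sum_k\langle\cdot,s_k\rangle_A s_k$, we take $\eta_k=G^{-1/2}s_k$. Apply Lemma \ref{lem:scale} to the function $\sqrt{1-\lambda}$ and the vector fields $e,\eta_1,\dots,\eta_r$.

Fix a real $\psi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\psi(t-j)^2=1$, and put $\psi_j=\psi(\sigma-j)$. Define
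\[
b=\sqrt{1-\lambda}\,\sum_{j\in\mathbb Z}\sum_{k=1}^r\psi_j\exp(\ii kL^jx)\,\eta_k,\qquad
M=(e+b)(e+b)^*+\lambda P .
\]
At each point at most two of the $\psi_j$ are nonzero, so $|b|_A\leq2r$. The tensor $M$ is the image of $ee^*+\lambda P$ under the shear which fixes $\ker\alpha$ and sends $e$ to $e+b$. This shear has determinant one, and it and its inverse are bounded. This proves \eqref{eq:M}.

The diagonal terms of $bb^*$ add up to $(1-\lambda)P$. Hence
\[
M-A=be^*+eb^*+\big(bb^*-(1-\lambda)P\big)
\]
is a locally finite sum of terms $\Phi'(Nx)E$ of the following kind.
\begin{itemize}
\item $\Phi$ is $\sin$ or $\cos$.
\item $E$ is the Hermitian part of a bounded constant multiple of $\sqrt{1-\lambda}\,\psi_j\eta_ke^*$, or of $(1-\lambda)\psi_j\psi_{j'}\eta_k\eta_{k'}^*$ with $(j,k)\neq(j',k')$. In particular, $E[\alpha]=0$.
\item $N$ is $kL^j$ or $|kL^j-k'L^{j'}|$, respectively. Since $L=2r$, we have $L^{-1}\leq NL^{-\sigma}\leq L^2$ on the support of $E$.
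\end{itemize}
Let $\gamma_0=\sum\Phi(Nx)\Gamma(E)/N$. By \eqref{eq:wave}, we have $A+D\gamma_0=M+R$ with $R=\sum\Phi(Nx)D(\Gamma(E)/N)$.

Only a bounded number of terms meet a given chart $z_p$. For each of them, $NL^{-\sigma(p)}$ is bounded above and below, so $\Phi(Nx)$ and $\Phi'(Nx)$ are bounded in $C^3(B_4)$. By the last statement of Lemma \ref{lem:wave}, the tensor $w(p)^2\Gamma(E)/N$ is a fixed smooth function of $w(p)^2E$, $w(p)^2A$ and $N\alpha$. By \eqref{eq:slow} it is bounded, and its derivatives of orders one and two are $O(\varepsilon(p))$. The same holds for the derivatives of $\log m$. This proves \eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:volume}]
The proof has three steps.

\medskip
\noindent\textbf{Step 1:} We may assume that $\kappa_1\leq\det A\leq\kappa_2$ for constants $1<\kappa_1\leq\kappa_2$.
\medskip

Choose $1<\kappa<\inf\det A$. Apply Lemma \ref{lem:approx} with $\lambda^{n-1}=\kappa/\det A$ and $\varepsilon=\delta\lambda$, where $\delta$ is a small constant. Then $\det M=\kappa$ and $-C\delta M\leq R\leq C\delta M$. So $M+R$ is positive, is bounded by a constant multiple of $A$, and has determinant between $\kappa^{1/2}$ and $\kappa^2$. We replace $A$ by $M+R$.

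\medskip
\noindent\textbf{Step 2:} A linear operator with a uniformly bounded inverse.
\medskip

Apply Lemma \ref{lem:approx} again, now with $\lambda^{n-1}=1/\det A$ and a small constant $\varepsilon$. Then $\det M=1$ and $C^{-1}A\leq M\leq CA$. Here and below, constants depend only on $n,r,\kappa_1,\kappa_2$, and not on $\varepsilon$. For a real function $u$, define
\[
\gamma(u)^{ki\bar j}=u\,\gamma_0^{ki\bar j}+w^2\big(M^{k\bar l}M^{i\bar j}-M^{i\bar l}M^{k\bar j}\big)u_{\bar l},
\qquad \mathcal Lu=\tr_M D\gamma(u).
\]
Then
\[
\mathcal Lu=2(n-1)\,w^2M^{k\bar l}u_{k\bar l}+(\text{first order terms})+(\tr_MD\gamma_0)\,u .
\]
By \eqref{eq:slow} and \eqref{eq:bounds}, $\mathcal L$ is uniformly elliptic in the charts $z_p$, and its coefficients are uniformly bounded in $C^1$. The key point is the sign of the last coefficient. The inequality of arithmetic and geometric means gives $\tr_MA\geq n\kappa_1^{1/n}$. Since $D\gamma_0=M+R-A$, for small $\varepsilon$ we obtain
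\begin{equation}\label{eq:sign}
\tr_MD\gamma_0\leq n-n\kappa_1^{1/n}+C\varepsilon\leq-c_0<0 .
\end{equation}

For $k=0,2$, let $\|u\|_k$ be the supremum over $p$ of the $C^{k,1/2}(B_1)$ norm of $u$ in the chart $z_p$, and let $\mathcal B_k$ be the corresponding Banach space. For a Hermitian tensor $H$, let $\|H\|$ be the supremum over $p$ of the $C^{0,1/2}(B_1)$ norm of $w(p)^2H$. Each chart is almost an isometry for the metric dual to $w^2A$. Hence $\|f\|_0$ also controls the $C^{0,1/2}(B_2)$ norm of $f$ in every chart.

We claim that $\mathcal L:\mathcal B_2\to\mathcal B_0$ is invertible and $\|\mathcal L^{-1}\|\leq C$. Given $f\in\mathcal B_0$, solve $\mathcal Lu_j=f$ with zero boundary values on smooth domains exhausting $X$. By \eqref{eq:sign} and the maximum principle, $|u_j|\leq c_0^{-1}\sup|f|$. By the interior Schauder estimates \cite[Chapter 6]{GT}, a subsequence converges to a solution with $\|u\|_2\leq C\|f\|_0$.

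For injectivity, suppose that $u\in\mathcal B_2$, $\mathcal Lu=0$ and $\sup u>0$. Choose $p_j$ with $u(p_j)\to\sup u$, and pass to a limit of $u$ and of the coefficients of $\mathcal L$ in the charts $z_{p_j}$. We obtain a solution of an elliptic equation on $B_1$ which has a positive maximum at the origin. This contradicts \eqref{eq:sign}. The same argument applies to $-u$, and the claim follows.

\medskip
\noindent\textbf{Step 3:} The nonlinear equation.
\medskip

Since $\det M=1$, we may write $\log\det(M+H)=\tr_MH+q(H)$. We have $q(0)=0$, and for small $\|H\|$ and $\|H'\|$,
\[
\|q(H)-q(H')\|_0\leq C\big(\|H\|+\|H'\|\big)\|H-H'\| .
\]
Moreover, $\|R\|\leq C\varepsilon$ and $\|D\gamma(u)\|\leq C\|u\|_2$. The equation $\det(M+R+D\gamma(u))=1$ becomes
\[
u=-\mathcal L^{-1}\Big(\tr_MR+q\big(R+D\gamma(u)\big)\Big).
\]
For small $\varepsilon$, the right-hand side is a contraction of the ball $\|u\|_2\leq\sqrt\varepsilon$. Let $u$ be its fixed point. The equation has smooth coefficients and is elliptic at $u$, since its linearization there is close to $\mathcal L$. Hence $u$ is smooth.

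The tensor $\widetilde A=A+D(\gamma_0+\gamma(u))$ has determinant one, and it satisfies $\frac12M\leq\widetilde A\leq2M$ for small $\varepsilon$. This completes the proof.
\end{proof}

\section{Subsolutions with long collars}\label{sec:length}

In this section we modify a subsolution near a closed real hypersurface so that it takes a long path to cross it. Let $\rho$ be a smooth exhaustion function on $X$, and let $[a,b]\subset\rho(X)$ be an interval of regular values. Put $W=\rho^{-1}[a,b]$.

Let $d_A(a,b)$ be the infimum of the $A$-lengths of paths in $W$ from $\{\rho=a\}$ to $\{\rho=b\}$. It is at least the sum of the corresponding quantities for any family of subintervals with disjoint interiors.

Near $W$ we write $\beta=\partial\rho$, $h=A[\beta]$ and $\nu^i=A^{i\bar j}\overline{\beta_j}/h$. Then
\begin{equation}\label{eq:split}
\beta(\nu)=1,\qquad A=P+h\,\nu\nu^*,\qquad P\geq0,\qquad P[\beta]=0,
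\end{equation}
and for $s,t>0$ we have $\det(sP+th\,\nu\nu^*)=s^{n-1}t\det A$.

\subsection{Wrinkling the level sets}
Suppose that we could decrease $h$ in \eqref{eq:split} until the determinant is close to one. Then the crossing length would be of order $(b-a)(\det A/h)^{1/2}$. The oscillations in \eqref{eq:wave} preserve the mean value of $h$, so this cannot be done directly. However, we can achieve the same effect for a function $\rho'$ which is uniformly close to $\rho$.

\begin{proposition}\label{prop:wrinkle}
Let $n\geq2$, and let $A$ be a subsolution with $\det A\geq\Lambda^2A[\partial\rho]$ on $W$ for a constant $\Lambda>0$. Then there is a form $\gamma$ with compact support in $\rho^{-1}(a,b)$ such that $A'=A+D\gamma$ is a subsolution and
\[
d_{A'}(a,b)\geq\frac{\Lambda(b-a)}{16}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:wrinkle}]
It suffices to show that each $\tau\in[a,b]$ has a $\delta>0$ such that the proposition holds for every closed interval $I\subset[a,b]\cap(\tau-\delta,\tau+\delta)$ in place of $[a,b]$. Indeed, by compactness we can then divide $[a,b]$ into such intervals and add the resulting forms, whose supports are disjoint. We fix $\tau$.

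\medskip
\noindent\textbf{Step 1:} The choice of phases.
\medskip

The function $f=2\det A/(1+\det A)$ satisfies $1<f<\min(2,\det A)$. Put
\[
M=P+\frac{fh}{\det A}\,\nu\nu^*,\qquad c=h-\frac{fh}{\det A}>0 .
\]
Then on $W$,
\begin{equation}\label{eq:Mwr}
A=M+c\,\nu\nu^*,\qquad \det M=f>1,\qquad M[\beta]\leq2\Lambda^{-2}.
\end{equation}

Write $\nu=V+\ii V'$ with real vector fields $V,V'$. Since $\nu$ is a nonzero vector of type $(1,0)$, neither of them vanishes. By \eqref{eq:split}, $V\rho=1$ and $V'\rho=0$. So $V$ is transverse and $V'$ is tangent to the compact hypersurface $\Sigma=\{\rho=\tau\}$.

In a flow box of $V'$ in $\Sigma$, choose a function without critical points which is constant along $V'$, and extend it to be constant along $V$. In this way we cover $\Sigma$ by open sets $U_1,\dots,U_s\subset X$ carrying real functions $x_k$, such that $\alpha_k=\partial x_k$ does not vanish and
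\begin{equation}\label{eq:phase}
\alpha_k(\nu)=0\quad\text{on }\Sigma\cap U_k .
\end{equation}
Fix vector fields $\xi_k$ on $U_k$ with $\alpha_k(\xi_k)=1$, and real functions $\chi_k\in C_c^\infty(U_k)$ with $\sum\chi_k^2=1$ near $\Sigma$. We take $\delta$ so small that $\sum\chi_k^2=1$ on $\{|\rho-\tau|\leq\delta\}$.

\medskip
\noindent\textbf{Step 2:} The model tensor.
\medskip

Let $I'$ be the middle half of $I$. Let $\psi=\psi(\rho)$ take values in $[0,1]$, equal $1$ for $\rho\in I'$, and be supported where $\rho$ lies in the interior of $I$. For frequencies $N_1,\dots,N_s$ to be chosen, define
\[
a_k=\psi\chi_k\Big(\frac{2c}{M[\alpha_k]}\Big)^{1/2},\qquad
\theta=\sum_ka_k\cos(N_kx_k)\,\alpha_k,\qquad Sv=v-\theta(v)\nu,
\]
and
\[
A^\sharp=SMS^*+(1-\psi^2)c\,\nu\nu^* .
\]
Below, $O(\delta)$ refers to the supremum norm on $\rho^{-1}(I)$, with constants independent of $\delta$, $I$, $\psi$ and the $N_k$.

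The form $\theta$ is uniformly bounded, and $\theta(\nu)=O(\delta)$ by \eqref{eq:phase}. Hence $S$ is uniformly bounded and $\det S=1-\theta(\nu)=1+O(\delta)$. For small $\delta$, the tensor $A^\sharp$ is therefore uniformly bounded and uniformly positive, and
\begin{equation}\label{eq:detsharp}
\det A^\sharp\geq f-O(\delta).
\end{equation}
Furthermore, $(\beta+\theta)\circ S=\beta-\theta(\nu)\theta=\beta+O(\delta)$. Thus
\begin{equation}\label{eq:sharp}
A^\sharp[\beta+\theta]=M[\beta]+O(\delta)\quad\text{on }\rho^{-1}(I').
\end{equation}

\medskip
\noindent\textbf{Step 3:} $A^\sharp-A$ is close to a tensor of the form $D\gamma$.
\medskip

Let $y_k^i=M^{i\bar j}\overline{(\alpha_k)_j}$ and $y=\sum_ka_k\cos(N_kx_k)y_k$. Then
\[
A^\sharp-A=-\nu y^*-y\nu^*+\big(M[\theta]-\psi^2c\big)\nu\nu^* .
\]
Since $a_k^2M[\alpha_k]\cos^2(N_kx_k)=\psi^2\chi_k^2c\,\big(1+\cos(2N_kx_k)\big)$, the nonoscillating terms cancel. We obtain
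\[
A^\sharp-A=\sum_k\big(\cos(N_kx_k)E_k+\cos(2N_kx_k)E_k'\big),
\]
where $E_k'=\psi^2\chi_k^2c\,\nu\nu^*$ and
\[
E_k=-a_k(\nu y_k^*+y_k\nu^*)+2a_k\sum_{l<k}a_l\cos(N_lx_l)\operatorname{Re}M(\alpha_k,\alpha_l)\,\nu\nu^* .
\]
These tensors are uniformly bounded and are supported in the support of $a_k$. Each of their terms contains a factor $\nu$ or $\nu^*$. Hence $E_k[\alpha_k]$ and $E_k'[\alpha_k]$ are $O(\delta)$ by \eqref{eq:phase}. Put
\[
\gamma=\sum_k\Big(\frac{\sin(N_kx_k)}{N_k}\,\Gamma(E_k)+\frac{\sin(2N_kx_k)}{2N_k}\,\Gamma(E_k')\Big),\qquad
\rho'=\rho+\sum_k\frac{a_k}{N_k}\sin(N_kx_k),
\]
where in the $k$-th term $\Gamma$ is formed with $(\alpha_k,\xi_k)$.

The tensor $E_k$ depends only on $N_1,\dots,N_{k-1}$, while $E_k'$ and $a_k$ depend on no frequency. By \eqref{eq:wave}, we can therefore choose $N_1,N_2,\dots,N_s$ successively so large that
\[
A':=A+D\gamma=A^\sharp+O(\delta),\qquad \partial\rho'=\beta+\theta+O(\delta),\qquad |\rho'-\rho|\leq|I|/8 .
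\]

\medskip
\noindent\textbf{Step 4:} The estimate of lengths.
\medskip

We have $\min_Wf>1$. For small $\delta$, it follows from \eqref{eq:detsharp} that $A'$ is a subsolution, and from \eqref{eq:Mwr} and \eqref{eq:sharp} that $A'[\partial\rho']\leq4\Lambda^{-2}$ on $\rho^{-1}(I')$. A path which crosses $\rho^{-1}(I)$ has a subpath in $\rho^{-1}(I')$ along which $\rho$ increases by $|I|/2$. Along this subpath $\rho'$ increases by at least $|I|/4$. By \eqref{eq:length}, its $A'$-length is at least $\Lambda|I|/16$.
\end{proof}

\subsection{Concentration on thin layers}
In dimension at least four, an arbitrarily small excess of the determinant is enough to produce an arbitrarily long collar.

\begin{proposition}\label{prop:layers}
Let $n\geq4$ and let $A$ be a subsolution. Then there is a form $\gamma$ with compact support in $\rho^{-1}(a,b)$ such that $A'=A+D\gamma$ is a subsolution and $d_{A'}(a,b)\geq1$.
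\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:layers}]
Choose constants $\varepsilon\in(0,1)$ and $c_1>0$ such that
\[
(1-\varepsilon)^{n-1}\det A>1,\qquad \det A\geq2c_1^2h\qquad\text{on }W.
\]
Let $J$ be the middle half of $[a,b]$. Let $\chi\in C_c^\infty(a,b)$ take values in $[0,1]$ and equal $1$ on $J$.

Given $Q\geq1$, take a smooth $1$-periodic function $\varphi_+\geq0$ which equals $Q$ on a closed interval $J_Q$ of length $\varepsilon/(4Q)$ and has mean value at most $\varepsilon$. Subtracting the mean value, we get a function $\varphi\geq-\varepsilon$ which has a periodic primitive $\Phi$ and satisfies $1+\varphi\geq Q$ on $J_Q$.

Since $P[\beta]=0$, we may apply \eqref{eq:wave} with $x=\rho$, $\xi=\nu$ and $E=\chi(\rho)P$. This gives a form $\gamma_1$ with compact support in $\rho^{-1}(a,b)$ such that, for fixed $Q$ and $N\to\infty$,
\[
A_1:=A+D\gamma_1=\big(1+\chi(\rho)\varphi(N\rho)\big)P+h\,\nu\nu^*+O(N^{-1}).
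\]
Hence
\[
\det A_1=\big(1+\chi(\rho)\varphi(N\rho)\big)^{n-1}\det A+O(N^{-1}),\qquad A_1[\partial\rho]=h+O(N^{-1}).
\]
For large $N$, the tensor $A_1$ is a subsolution, and
\[
\det A_1\geq c_1^2Q^{n-1}A_1[\partial\rho]\qquad\text{wherever }\rho\in J\text{ and }N\rho\in J_Q+\mathbb Z .
\]
For large $N$, this set of values of $\rho$ contains finitely many disjoint closed intervals of total length at least $\varepsilon|J|/(8Q)$. We apply Proposition \ref{prop:wrinkle} to $A_1$ on each of them, with $\Lambda=c_1Q^{(n-1)/2}$. The resulting subsolution $A'$ satisfies
\[
d_{A'}(a,b)\geq\frac{c_1\varepsilon|J|}{128}\,Q^{(n-3)/2}.
\]
The constants $c_1$, $\varepsilon$ and $|J|$ do not depend on $Q$. Since $n\geq4$, the right-hand side exceeds $1$ for large $Q$.
\end{proof}

\section{Complete Gauduchon metrics}\label{sec:proofs}

In this section we prove the main results. The critical values of a smooth exhaustion function $\rho$ form a closed set, which has measure zero by Sard's theorem. So there are disjoint intervals $[a_j,b_j]\subset\rho(X)$ of regular values with $a_j\to\infty$. A divergent path crosses all but finitely many of the collars $\rho^{-1}[a_j,b_j]$. Hence $A$ is complete as soon as $d_A(a_j,b_j)\geq1$ for all $j$.

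\subsection{Manifolds of dimension at least four}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1). Assume (1). After replacing $\omega_0$ by $2\omega_0$ if necessary, we have $\inf\omega_0^n/\mu>1$. Let $A_0$ be the tensor of $\omega_0^{n-1}$, and choose a constant $t>1$ such that $A_0/t$ is still a subsolution.

Choose any smooth exhaustion function $\rho$. Apply Proposition \ref{prop:layers} to $A_0/t$ on each collar $\rho^{-1}[a_j,b_j]$. The modifications have disjoint and locally finite supports. Together they give a complete subsolution $A'=A_0/t+D\gamma'$.

The tensor $tA'$ is complete and has determinant greater than $t^n$. Proposition \ref{prop:volume} gives $\widetilde A=A_0+D\gamma$ with $\det\widetilde A=1$ and $0<\widetilde A\leq CtA'$. In particular, $\widetilde A$ is complete. The corresponding metric $\omega$ is Gauduchon, lies in the Aeppli class of $\omega_0$, and satisfies $\omega^n=\mu$. Its dual metric is $\widetilde A$, so it is complete.
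\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:domains}]
For a domain in $\C^n$, take $\omega_0=\omega_e$. In the second case, let $\mu$ be a volume form on $Y$ with $\ddb\log\mu=0$. By \cite{Ga77}, $Y$ has a Gauduchon metric, and a large multiple of it has volume form at least $\mu$. We restrict both to the open subset and apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Manifolds which are convex at infinity}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We argue in two steps.

\medskip
\noindent\textbf{Step 1:} There are a smooth exhaustion function $\rho$ and a closed real $(n-2,n-2)$-form $\Theta$ such that, outside a compact set, the forms
\[
H_1=\Theta\wedge\ddb\rho,\qquad H_2=\Theta\wedge\ii\partial\rho\wedge\db\rho
\]
are semipositive, $H_1+H_2$ vanishes nowhere, and $H_2\neq0$ wherever $d\rho\neq0$.
\medskip

In case (1), take the given exhaustion and $\Theta=(\ddb\rho)^{n-2}$. In case (3), take the given exhaustion, and let $\Theta$ be the $(n-2)$-th power of a K\"ahler form, or $\Theta=1$ if $n=2$.

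In case (2), let $\pi:X\to Y$ be the bundle and $k\geq2$ its rank. Let $\rho$ be the squared norm of a Hermitian fiber metric, and let $\mu_Y$ be a volume form on $Y$. Take $\Theta=\pi^*\mu_Y\wedge(\ddb\rho)^{k-2}$. Since $\mu_Y$ has top degree, $\Theta$ is closed, and $H_1,H_2$ depend only on the restrictions of $\rho$ to the fibers. On each fiber $\rho$ is a squared Euclidean norm, so the required properties hold away from the zero section.

\medskip
\noindent\textbf{Step 2:} There is a complete subsolution.
\medskip

Choose $a$ so that the properties in Step 1 hold on $\{\rho\geq a\}$, and take the intervals $[a_j,b_j]$ in $(a+1,\infty)$. By Lemma \ref{lem:exist} and scaling, there is a $\partial\db$-closed tensor $A_0>0$ with $\det A_0>1$ on $\{\rho\leq a+1\}$. For a smooth convex function $\chi$ which vanishes on $(-\infty,a]$, put
\[
A=A_0+\Theta\wedge\ddb\chi(\rho)=A_0+\chi'(\rho)H_1+\chi''(\rho)H_2\geq A_0 .
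\]
This tensor is $\partial\db$-closed. We can choose $\chi$ so that $s=\min(\chi',\chi'')$ exceeds any given continuous function on $[a+1,\infty)$. On $\{\rho\geq a+1\}$ we have
\begin{equation}\label{eq:big1}
\det A\geq\big(1+s(\rho)\tr_{A_0}(H_1+H_2)\big)\det A_0 .
\end{equation}

At a regular point of $\rho$, consider the Hermitian form $\alpha\mapsto\min_{z\in\C}A[\alpha+z\,\partial\rho]$ on covectors modulo $\partial\rho$. Its determinant equals $\det A/A[\partial\rho]$, up to a positive factor independent of $A$. Hence this quotient is nondecreasing in $A$. Since $A\geq A_0+s(\rho)H_2$ and $H_2[\partial\rho]=0$, we get
\begin{equation}\label{eq:big2}
\frac{\det A}{A[\partial\rho]}\geq\big(1+s(\rho)\tr_{A_0}H_2\big)\frac{\det A_0}{A_0[\partial\rho]} .
\end{equation}

The traces in \eqref{eq:big1} and \eqref{eq:big2} are positive, and $\rho$ is proper. So for a suitable $\chi$, the tensor $A$ is a subsolution, and on the $j$-th collar it satisfies the hypothesis of Proposition \ref{prop:wrinkle} with $\Lambda=16/(b_j-a_j)$. Applying that proposition on every collar, we obtain a complete subsolution $A'$.

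\medskip
Finally, Proposition \ref{prop:volume} applied to $2A'$ gives a complete Gauduchon metric with volume form $\mu$. Its Chern-Ricci form is $-\ddb\log\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CY}]
The canonical bundle of the total space of $E$ is $\pi^*(K_Y\otimes\det E^*)$, and the complement of an anticanonical divisor in a Fano manifold is affine with trivial canonical bundle. So in all cases there is a nowhere vanishing holomorphic $n$-form $\Omega$. We apply Theorem \ref{thm:convex} to $\mu=(\sqrt{-1})^{n^2}\Omega\wedge\overline\Omega$.
\end{proof}

\section{Obstructions near a pseudoconcave boundary}\label{sec:shell}

In this section we show that the hypotheses of Theorem \ref{thm:main} are sharp. The argument is the usual Lelong--Jensen type estimate for the mass of a positive $\partial\db$-closed form.

\begin{proof}[Proof of Proposition \ref{prop:shell}]
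Let $\omega$ be a Gauduchon metric on $X$, and put $s=|z|^2$. For $0<\varepsilon<\frac14$, let $f_\varepsilon(s)$ be a smooth convex nondecreasing function which vanishes near $s=1$ and equals $s-1-\varepsilon$ for $s\geq1+2\varepsilon$. Let $\chi(s)$ equal $1$ for $s\leq2$ and $0$ for $s\geq3$. Then $\chi f_\varepsilon$ has compact support in $X$, so
\[
\int_X\ddb(\chi f_\varepsilon)\wedge\omega^{n-1}=0 .
\]
The integral over $\{s\geq2\}$ is bounded independently of $\varepsilon$. On $\{s<2\}$ the integrand is nonnegative, and it equals $\omega_e\wedge\omega^{n-1}$ where $s\geq1+2\varepsilon$. Letting $\varepsilon\to0$, we see that $\omega_e\wedge\omega^{n-1}$ is integrable on $U=\{1<s<2\}$. Hence, if $\lambda_1\geq\dots\geq\lambda_n$ are the eigenvalues of $\omega$ with respect to $\omega_e$, then
\begin{equation}\label{eq:mass}
\lambda_1\cdots\lambda_{n-1}\in L^1(U).
\end{equation}
Part (1) follows, since $(\lambda_1\cdots\lambda_n)^{(n-1)/n}\leq\lambda_1\cdots\lambda_{n-1}$.

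For parts (2) and (3), we claim that $\lambda_1^{1/2}\in L^1(U)$. If $n=2$, this is immediate from \eqref{eq:mass}. If $n=3$ and $\Ric(\omega)=0$, then $\log(\lambda_1\lambda_2\lambda_3)$ is pluriharmonic on the simply connected manifold $X$. It is the real part of a holomorphic function, which extends to $\C^3$ by Hartogs' theorem. Thus $\lambda_1\lambda_2\lambda_3\geq c>0$ on $U$, and
\[
\lambda_1\lambda_2\geq\lambda_1^{1/2}(\lambda_1\lambda_2\lambda_3)^{1/2}\geq c^{1/2}\lambda_1^{1/2}.
\]
This proves the claim. By Fubini's theorem, $\lambda_1^{1/2}$ is integrable along almost every radial segment of $U$. Such a segment, traversed towards the unit sphere, is a divergent path of finite length. Hence $\omega$ is not complete.
\end{proof}

In dimensions two and three, Theorem \ref{thm:convex} and Proposition \ref{prop:shell} do not add up to a necessary and sufficient condition. We leave this open.

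\begin{question}
Let $X$ be a noncompact complex surface or threefold, and let $\mu$ be the volume form of a Gauduchon metric on $X$. Under what conditions on the ends of $X$ is $\mu$ the volume form of a complete Gauduchon metric?
\end{question}

\begin{thebibliography}{99}

\bibitem{Calabi} E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 269--294.

\bibitem{Ch} P. Cherrier, \emph{\'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. (2) \textbf{111} (1987), 343--385.

\bibitem{Fei} T. Fei, \emph{Some torsional local models of heterotic strings}, arXiv:1508.05566.

\bibitem{FWW} J. Fu, Z. Wang, and D. Wu, \emph{Form-type Calabi--Yau equations}, Math. Res. Lett. \textbf{17} (2010), 887--903.

\bibitem{Ga77} P. Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{285} (1977), A387--A390.

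\bibitem{Ga84} P. Gauduchon, \emph{La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. \textbf{267} (1984), 495--518.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Gromov} M. Gromov, \emph{Partial differential relations}, Springer, Berlin, 1986.

\bibitem{Hirsch} M. W. Hirsch, \emph{On imbedding differentiable manifolds in Euclidean space}, Ann. of Math. (2) \textbf{73} (1961), 566--571.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem{STW} G. Sz\'ekelyhidi, V. Tosatti, and B. Weinkove, \emph{Gauduchon metrics with prescribed volume form}, Acta Math. \textbf{219} (2017), 181--211.

\bibitem{TY} G. Tian and S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature. I}, J. Amer. Math. Soc. \textbf{3} (1990), 579--609.

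\bibitem{TW} V. Tosatti and B. Weinkove, \emph{Hermitian metrics, $(n-1,n-1)$ forms and Monge--Amp\`ere equations}, J. Reine Angew. Math. \textbf{755} (2019), 67--101.

\bibitem{WY} H. Wu and B. Yang, \emph{K\"ahler geometry on total spaces of vector bundles over elliptic curves}, arXiv:2511.08906.

\bibitem{Yau} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\bibitem{Yin1} H. Yin, \emph{On Ricci forms of canonical metrics over noncompact complex manifolds}, arXiv:2604.19225.

\bibitem{Yin2} H. Yin, \emph{Existence and uniqueness of conformal Gauduchon metrics}, arXiv:2610.17858.

\bibitem{Yuan} R. Yuan, \emph{The Dirichlet problem for Monge--Amp\`ere equation for $(n-1)$-PSH functions on Hermitian manifolds}, arXiv:2203.07232.

\end{thebibliography}

\end{document}
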